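\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\BW}{BW}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cor}{cor}

\title[The existence of involutions]{The existence of involutions in symmetric monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

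\begin{abstract}
We determine which Brauer classes of an additive symmetric monoidal
category contain an algebra with involution. Besides having order at
most two, the class must have trivial discriminant, and there is no
other obstruction. The discriminant extends Wall's invariants of
superalgebras, and it is the square class of the dimension whenever
the dimension is invertible. Every class of order two contains an
algebra with an antiautomorphism of order dividing four. The
Albert--Riehm Theorem holds for every action of the group of order
two on the category. In particular, we settle the existence of
superinvolutions in the Brauer--Wall group of a commutative ring
containing $\frac12$, and in the presence of a supergroup action.
\end{abstract}

\maketitle

\section{Introduction}

\noindent By a theorem of Albert \cite{alb}, a Brauer class over a
field contains an algebra with an involution of the first kind
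exactly when its order is at most $2$. For involutions of the second
kind the condition is the vanishing of the corestriction; this is the
Albert--Riehm Theorem \cite{riehm}. Saltman \cite{salt} extended both
results to commutative rings. Elduque and Villa \cite{ev} studied
superalgebras over fields and found that the second theorem survives
but the first does not: a central division superalgebra with nonzero
odd part never has a superinvolution of the first kind. As a
substitute they obtained superantiautomorphisms whose square is the
grading automorphism.

Superalgebras are the algebras of one symmetric monoidal category
among many. Others are formed by representations of groups and
supergroups, sheaves on stacks, and the Verlinde and Deligne
categories. Each has a Brauer group, and in each the involutions give
rise to Lie and Jordan algebras. It is natural to ask what Albert's
Theorem becomes in general, why it fails for superalgebras, and
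whether it can fail more badly.

We answer these questions for every additive symmetric monoidal
category $\cC$ with a right exact tensor product. No assumption is
made on the characteristic, on semisimplicity, or on fibre functors.
We construct a homomorphism
\[
\disc:\Br(\cC)\longrightarrow\Disc(\cC)
\]
to the group of invertible objects $L$ equipped with an isomorphism
$L\otimes L\to\one$, and we prove the following.
\begin{enumerate}
\item[(1)] A class $[A]$ contains an algebra with involution if and
only if $2[A]=0$ and $\disc[A]=1$ (Theorem \ref{th:albert}). If
$\dim A$ is invertible, the second condition says that $\dim A$ is a
square.
\item[(2)] Every class with $2[A]=0$ contains an algebra with an
antiautomorphism $\sigma$ such that $\sigma^4=\id$
(Theorem \ref{th:four}).
\item[(3)] For any action of the group of order two on $\cC$, a class
contains an algebra with a semilinear involution if and only if its
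corestriction vanishes (Theorem \ref{th:riehm}).
\end{enumerate}
The classical Albert Theorem thus reflects the fact that the
dimension of a central simple algebra is a square. For superalgebras
the discriminant amounts to Wall's invariants \cite{wall}, and this
extends the first-kind results of \cite{ev} from fields to rings at
the level of Brauer classes (Theorems \ref{th:super} and
\ref{th:graded}). The obstruction also occurs in categories that
have no tensor functor to super vector spaces
(Example \ref{ex:deligne}).

These criteria concern Brauer classes. For a fixed algebra we obtain
a complete first-kind criterion when $\Hom(\one,A)$ is finite
dimensional over an infinite field of characteristic not $2$
(Theorem \ref{th:fixed}), but not over an arbitrary base.

The construction of an involution from a symmetric structure on an
invertible bimodule is due to Knus, Parimala and Srinivas
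\cite{kps}. First \cite{first} put it in Morita theoretic form. It
was taken further by First and Williams \cite{fw} for ramified
involutions, and derived analogues are studied in \cite{bry}. Our
Lemma \ref{le:link} is this construction, and (3) is a formal
consequence of it. For ordinary algebras the symmetric structure
needed in the first-kind case is always supplied by the Goldman
element. What we add is the obstruction that replaces this element in
general, its computation, and the universal bound in (2).

\smallskip

Section 2 fixes the setting and constructs the discriminant. Section 3
treats involutions of the first kind, Section 4 antiautomorphisms of
order four and the graded Albert Theorem, and Section 5 involutions
of the second kind.

\section{Basic Concepts}

\subsection{Definitions and Notations}

Throughout, $\cC$ is an additive symmetric monoidal category with
cokernels, whose tensor product is additive and preserves cokernels
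in each variable. The unit is $\one$, the symmetry is $c$, and
$R=\End(\one)$, a commutative ring. Associativity constraints are
suppressed.

We write morphisms with variables. A formula in which each variable
occurs once denotes the morphism obtained by first permuting the
tensor factors with $c$ and then applying the indicated maps. For
supermodules this is the usual rule of signs.

\begin{examples}
The following categories are allowed.
\begin{enumerate}
\item[(a)] Modules over a commutative ring, representations of an
affine group scheme, and quasi-coherent sheaves on an algebraic stack.
\item[(b)] Supermodules over a commutative ring, with even maps, and
representations of an affine supergroup scheme.
\item[(c)] Any symmetric tensor category over a field.
\item[(d)] Modules over a commutative algebra in any of these.
\end{enumerate}
\end{examples}

Two algebras of $\cC$ are \emph{Morita equivalent} if there is an
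invertible bimodule between them. A left $A$-module is called
\emph{invertible} if it is invertible as an $(A,\one)$-bimodule. The
algebra $A$ is \emph{Azumaya} if $A$ is an invertible
$A\otimes A^{\op}$-module. We use the following standard facts (see
\cite{par,voz,john}).
\begin{enumerate}
\item[(M1)] The Morita classes of Azumaya algebras form an abelian
group $\Br(\cC)$ under $\otimes$, with $-[A]=[A^{\op}]$. One has
$[A]=0$ if and only if $A$ has an invertible module. Azumaya algebras
are dualizable objects, so $\dim A\in R$ is defined.
\item[(M2)] If $A$ is Azumaya, then $U\mapsto U\otimes A$ is a
monoidal equivalence from $\cC$ to the category of $A$-bimodules. If
$P$ is an invertible $A$-module, then $U\mapsto U\otimes P$ is an
equivalence from $\cC$ to the category of left $A$-modules.
\item[(M3)] If $A$ and $B$ are Azumaya, the invertible
$A\otimes B$-modules are the same as the invertible
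$(A,B^{\op})$-bimodules.
\end{enumerate}

An \emph{antiautomorphism} of $A$ is an algebra isomorphism
$\sigma:A^{\op}\to A$. It is an \emph{involution} (of the first kind)
if $\sigma^2=\id$.

An \emph{action} on $\cC$ is a pair $\theta=(T,\mu)$, where $T$ is an
additive symmetric monoidal autoequivalence and $\mu:T^2\to\id$ is a
monoidal isomorphism with $T\mu=\mu T$. The category $\cC^\theta$
consists of the pairs $(X,u)$, where $u:TX\to X$ satisfies
$u\circ Tu=\mu_X$. It again satisfies our standing assumptions. A
\emph{$\theta$-involution} on $A$ is an algebra isomorphism
$\sigma:(TA)^{\op}\to A$ with $\sigma\circ T\sigma=\mu_A$.

\subsection{Linking algebras}

Let $P$ be an invertible $(A,A')$-bimodule with inverse $Q$. Choose
the isomorphisms $P\otimes_{A'}Q\to A$ and $Q\otimes_AP\to A'$ so that
they form an adjoint equivalence. They make
\[
\Lambda(P)=\begin{pmatrix}A&P\\ Q&A'\end{pmatrix}
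\]
an associative algebra, the \emph{linking algebra} of $P$. Its first
column is a Morita equivalence with $A$. Adjoints are unique up to a
unique isomorphism, and this gives:
\begin{enumerate}
\item[(M4)] Every isomorphism between two triples $(A,P,A')$ extends
in exactly one way to a block preserving isomorphism of their linking
algebras.
\end{enumerate}

\begin{lemma}\label{le:equiv}
A bimodule in $\cC^\theta$ that is invertible in $\cC$ is invertible
in $\cC^\theta$. In particular, an algebra of $\cC^\theta$ that is
Azumaya in $\cC$ is Azumaya in $\cC^\theta$.
\end{lemma}

\begin{proof}
The algebra $T\Lambda(P)$ is a linking algebra of $TP$. By (M4) the
structure maps of $A$, $P$ and $A'$ extend to an isomorphism
$u:T\Lambda(P)\to\Lambda(P)$, and $u\circ Tu=\mu$ by uniqueness. So
$Q$ and both pairings belong to $\cC^\theta$.
\end{proof}

\begin{lemma}\label{le:link}
Let $T$ be an additive symmetric monoidal autoequivalence of $\cC$,
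let $A$ be Azumaya, and let $\omega:T^2A\to A$ be an algebra
isomorphism. Let $P$ be an invertible $A\otimes TA$-module and
$\tau:TP\to P$ an isomorphism that is semilinear with respect to
\[
T(A\otimes TA)=TA\otimes T^2A\longrightarrow A\otimes TA,\qquad
x\otimes y\mapsto\omega(y)\otimes x .
\]
Regard $P$ as an $(A,(TA)^{\op})$-bimodule and put
$\Lambda=\Lambda(P)$. Then there is an algebra isomorphism
$\sigma:(T\Lambda)^{\op}\to\Lambda$ such that $\sigma\circ T\sigma$
preserves the blocks and restricts to $\omega$, $\tau\circ T\tau$ and
$T\omega$ on the blocks $A$, $P$ and $(TA)^{\op}$.
\end{lemma}

\begin{proof}
Passing to the opposite algebra exchanges the two corners. Hence
$(T\Lambda)^{\op}$ is a linking algebra of the triple
$(T^2A,\,TP,\,(TA)^{\op})$. The semilinearity of $\tau$ says that
$(\omega,\tau,\id)$ is an isomorphism from this triple to
$(A,P,(TA)^{\op})$. Let $\sigma$ be its extension. Composing the
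restrictions of $\sigma$ and $T\sigma$ gives the last assertion.
\end{proof}

\subsection{The discriminant}

Let $L$ be an invertible object. Every endomorphism of
$L^{\otimes n}$ is a scalar. So $c_{L,L}$ is multiplication by some
$\delta_L\in R$ with $\delta_L^2=1$, and every transposition acts on
$L^{\otimes n}$ as $\delta_L$. A cyclic permutation of three factors
therefore acts trivially, whence
\begin{equation}\label{eq:assoc}
b\otimes\id=\id\otimes b:L^{\otimes3}\to L
\quad\text{for every }b:L\otimes L\to\one .
\end{equation}

Let $\Disc(\cC)$ be the set of isomorphism classes of pairs $(L,b)$,
where $b:L\otimes L\to\one$ is an isomorphism. It is an abelian group
under
\[
(L,b)(L',b')=\bigl(L\otimes L',\,(b\otimes b')\circ(\id\otimes c\otimes\id)\bigr).
\]
The pairs $(\one,a)$ form a subgroup isomorphic to
$R^\times/R^{\times2}$.

Let $A$ be Azumaya. Put $E=A\otimes A$, and let $s=c_{A,A}$ be its
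switch automorphism. Twisting the left action of $E$ on itself by $s$
gives an invertible $E$-bimodule. By (M2) it is isomorphic to
$L\otimes E$ for an invertible object $L$. Equivalently, there is a
morphism $g:L\to E$ such that
\begin{equation}\label{eq:goldman}
g(l)\,x=s(x)\,g(l)\qquad(x\in E)
\end{equation}
and $l\otimes x\mapsto g(l)x$ is an isomorphism $L\otimes E\to E$. We
call $g$ a \emph{Goldman map}. By (M2) the pair $(L,g)$ is unique up
to isomorphism.

Since $s^2=\id$, the map $l\otimes l'\otimes x\mapsto g(l)g(l')x$ is
an isomorphism of bimodules $L\otimes L\otimes E\to E$. Hence
\[
g(l)g(l')=b(l,l')\cdot1
\]
for a unique isomorphism $b:L\otimes L\to\one$. We define
$\disc(A)=(L,b)\in\Disc(\cC)$. The construction commutes with
symmetric monoidal functors that are additive and preserve cokernels.

\begin{lemma}\label{le:tau}
Let $P$ be an invertible $A\otimes A$-module. Then $P$ has an
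$s$-semilinear endomorphism $\tau$ with $\tau^2=\id$ if and only if
$\disc(A)=1$.
\end{lemma}

\begin{proof}
The map $\gamma:L\otimes P\to P$, $l\otimes p\mapsto g(l)p$, is
$s$-semilinear and satisfies
$\gamma\circ(\id\otimes\gamma)=b\otimes\id$. In particular it is an
isomorphism. If $(L,b)=(\one,1)$, take $\tau=\gamma$.

Conversely, given $\tau$, the isomorphism $\tau^{-1}\gamma$ is
$E$-linear. By (M2), $\gamma=\tau\circ(f\otimes\id)$ for an
isomorphism $f:L\to\one$. Then $\tau^2=\id$ gives $b=f\otimes f$.
\end{proof}

\begin{proposition}\label{pr:hom}
The discriminant induces a homomorphism $\Br(\cC)\to\Disc(\cC)$.
\end{proposition}

\begin{proof}
The tensor product of Goldman maps for $A$ and $B$ is a Goldman map
for $A\otimes B$. So $\disc(A\otimes B)=\disc(A)\disc(B)$. If $A$ has
an invertible module $V$, then Lemma \ref{le:tau} applies to
$P=V\otimes V$ and $\tau=c_{V,V}$, and $\disc(A)=1$. Finally, if
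$[A]=[B]$, then $\disc(A)$ and $\disc(B)$ are both inverse to
$\disc(B^{\op})$.
\end{proof}

\begin{proposition}\label{pr:dim}
If $\dim A$ is invertible in $R$, then $\disc(A)=(\one,\dim A)$.
\end{proposition}

\begin{proof}
Write $g(l)=g_1(l)\otimes g_2(l)$. Applying \eqref{eq:goldman} to
$1\otimes y$ and to $y\otimes1$ gives
\[
g_1\otimes g_2y=yg_1\otimes g_2,\qquad g_1y\otimes g_2=g_1\otimes yg_2 .
\]
So the morphisms $g_1g_2$ and $g_2g_1$ from $L$ to $A$ are central.
By (M2) they factor through morphisms $\kappa,\kappa':L\to\one$.

Now $g(l)\,e\,g(l')=b(l,l')\,s(e)$ for $e\in A\otimes A$. Read this as
an equality of morphisms
\[
L\otimes L\longrightarrow\underline{\End}(A)\otimes\underline{\End}(A),
\]
where $\underline{\End}(A)=A\otimes A^*$, and compose with the
multiplication of $\underline{\End}(A)$. The switch is sent to
$\dim A\cdot\id$. The left side is sent to the operator
\[
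x\mapsto g_1(l)g_2(l)\,x\,g_2(l')g_1(l')=\kappa(l)\kappa'(l')\,x .
\]
Therefore $\kappa\otimes\kappa'=\dim A\cdot b$.

This is an isomorphism, so $\kappa$ is an isomorphism and we may take
$L=\one$. Then $g$ is a unit of $\Hom(\one,E)$, and
\eqref{eq:goldman} with $x=g$ gives $s(g)=g$. Thus $\kappa'=\kappa$
and $b=\kappa^2/\dim A$.
\end{proof}

\section{Involutions of the first kind}

\subsection{Brauer classes}

\begin{theorem}\label{th:albert}
\textbf{\emph{(Albert Theorem in $\cC$)}}\quad
Let $A$ be an Azumaya algebra in $\cC$. The class $[A]$ contains an
algebra with an involution if and only if
\[
2[A]=0\quad\text{and}\quad\disc(A)=1 .
\]
If $\dim A$ is invertible, the second condition holds if and only if
$\dim A$ is a square in $R$.
\end{theorem}

\begin{proof}
Let $B\in[A]$ have an involution $\sigma$. Then $P=B$, with the action
$(x\otimes y)p=xp\,\sigma(y)$, is an invertible $B\otimes B$-module.
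So $2[B]=0$. Moreover $\tau=\sigma$ is $s$-semilinear, since
$\sigma(xp\,\sigma(y))=y\,\sigma(p)\,\sigma(x)$. Lemma \ref{le:tau}
and Proposition \ref{pr:hom} give $\disc(A)=\disc(B)=1$.

Conversely, if $2[A]=0$ there is an invertible $A\otimes A$-module
$P$. If also $\disc(A)=1$, Lemma \ref{le:tau} provides $\tau$. Apply
Lemma \ref{le:link} with $T=\id$ and $\omega=\id$. We obtain an
antiautomorphism of $\Lambda(P)$ whose square is the identity on the
blocks $A$, $P$ and $A^{\op}$. By (M4) its square is the identity.

The last assertion is Proposition \ref{pr:dim}.
\end{proof}

\begin{remark}\label{re:classical}
An ordinary Azumaya algebra has a Goldman element $g\in A\otimes A$.
It implements the switch, satisfies $g^2=1$, and is compatible with
base change and with isomorphisms \cite[IV.4]{ko}. So the discriminant
is trivial in the categories of Example (a). There Theorem
\ref{th:albert} gives Saltman's theorem and its equivariant versions.
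\end{remark}

\subsection{A fixed algebra}

Put $\Gamma=\Hom(\one,A)$, a ring. Let $\varphi$ be an
antiautomorphism of $A$. Let $P_\varphi$ be $A$ with the action
$(x\otimes y)p=xp\,\varphi(y)$; this is an invertible
$A\otimes A$-module. If $\disc(A)=1$, choose $\tau$ on $P_\varphi$ as
in Lemma \ref{le:tau}. It acts on $\Hom(\one,P_\varphi)=\Gamma$ by
\[
\tau(p)=\tau(1)\,\varphi(p),
\]
and $\tau(1)$ is a unit because $\tau^2=\id$.

Suppose that $R=F$ is a field of characteristic not $2$ and that
$\dim_F\Gamma<\infty$. Let $\bar F$ be an algebraic closure. Then
$\tau$ preserves the radical of $\Gamma\otimes_F\bar F$ and permutes
the simple factors of the semisimple quotient.

Consider a stable factor $M_k(\bar F)$, and write
$\varphi(p)=up^tu^{-1}$ on it. In the coordinate $q=pu$, the map
$\tau$ takes the form $q\mapsto mq^t$ for some matrix $m$. Since
$\tau^2=\id$, we get $m=\pm1$. We call $m$ the \emph{sign} of the
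factor. It is the eigenvalue whose eigenspace has dimension
$k(k+1)/2$.

\begin{theorem}\label{th:fixed}
Let $A$ be an Azumaya algebra in $\cC$ that has an antiautomorphism
and satisfies $\disc(A)=1$.
\begin{enumerate}
\item[(i)] $M_2(A)$ has an involution.
\item[(ii)] If $\Gamma$ is a local ring in which $2$ is invertible,
then $A$ has an involution.
\item[(iii)] Let $R=F$ be an infinite field of characteristic not $2$,
and let $\dim_F\Gamma<\infty$. Then $A$ has an involution if and only
if, for some antiautomorphism $\varphi$, all the stable factors of odd
degree have the same sign.
\end{enumerate}
\end{theorem}

\begin{proof}
The linking algebra of $P_\varphi$ is isomorphic to $M_2(A)$. So (i)
follows from the proof of Theorem \ref{th:albert}.

Suppose that $p\in\Gamma^\times$ satisfies $\tau(p)=\pm p$. The map
$x\mapsto xp$ is an isomorphism $A\to P_\varphi$, so we can define
$\sigma:A\to A$ by
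\begin{equation}\label{eq:sigma}
(\sigma(y)\otimes1)p=(1\otimes y)p .
\end{equation}
The two actions of $A$ commute, so $\sigma$ is an antihomomorphism.
Applying $\tau$ to \eqref{eq:sigma} gives
$(1\otimes\sigma(y))p=(y\otimes1)p$, that is, $\sigma^2=\id$. It
therefore suffices to find such a unit $p$.

In (ii), one of the elements $\frac12(1\pm\tau(1))$ is a unit,
because their sum is $1$.

In (iii), let $\varepsilon$ be the common sign. The
$\varepsilon$-eigenspace contains an invertible element on each pair
of factors exchanged by $\tau$. It does so on each stable factor of
even degree, which has invertible symmetric and invertible skew
matrices. It does so on each stable factor of odd degree by
hypothesis. Eigenvectors lift modulo the radical, so the
$\varepsilon$-eigenspace of $\Gamma\otimes_F\bar F$ contains a unit.
The units form a Zariski open set and $F$ is infinite. Hence the
$\varepsilon$-eigenspace of $\Gamma$ contains a unit.

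Conversely, if $\sigma$ is an involution, take $\varphi=\tau=\sigma$.
Then $\tau(1)=1$. Skew matrices of odd size are singular, so every
stable factor of odd degree has sign $+1$.
\end{proof}

\begin{remark}
For the superalgebra $\underline{\End}(V)$ with $V$ of dimension
$n|m$, the switch of $V\otimes V$ has sign $+1$ on $V_0\otimes V_0$
and sign $-1$ on $V_1\otimes V_1$. This is the source of the parity
condition on $nm$ found in \cite{ev}. It also shows that $M_2(A)$
cannot be replaced by $A$ in (i).
\end{remark}

\subsection{Superalgebras}

Let $R$ be a connected commutative ring containing $\frac12$, and let
$\cC$ be the category of $R$-supermodules. Then $\Br(\cC)$ is the
Brauer--Wall group $\BW(R)$, and involutions are superinvolutions.

For an odd invertible module $L$ with an isomorphism
$b:L\otimes L\to R$, let $Q(L,b)=R\oplus L$ be the superalgebra with
product $b$ on $L$. Its opposite is $Q(L,-b)$.

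We use the following results of Small \cite{small}. The group
$\Br(R)$ embeds in $\BW(R)$. There is a homomorphism
$\BW(R)\to\mathbb Z/2$, the type. The Azumaya superalgebras of odd
type are the superalgebras $A_0\otimes Q(L,b)$, with $A_0$ an ordinary
Azumaya algebra. Adding to an even class the class of a fixed $Q(L,b)$
makes it odd. So every class has a representative
\begin{equation}\label{eq:small}
A_0\otimes Q_1\quad\text{or}\quad A_0\otimes Q_1\otimes Q_2,
\qquad Q_i=Q(L_i,b_i).
\end{equation}

\begin{theorem}\label{th:super}
The kernel of $\disc$ on $\BW(R)$ is $\Br(R)$. Consequently, a class
in $\BW(R)$ contains a superalgebra with a superinvolution of the
first kind if and only if it lies in $\Br(R)$ and has order at most
$2$.
\end{theorem}

\begin{proof}
For $Q=Q(L,b)$ define $g(l)=l\otimes1-1\otimes l$. Locally $L=Ru$ with
$u^2=a$, and $Q\otimes Q$ is generated by anticommuting elements
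$u_1=u\otimes1$ and $u_2=1\otimes u$ of square $a$. We have
\[
(u_1-u_2)u_1=-u_2(u_1-u_2),\qquad (u_1-u_2)u_2=-u_1(u_1-u_2),\qquad
(u_1-u_2)^2=2a .
\]
Since $L$ is odd, the first two identities are \eqref{eq:goldman}.
Thus $\disc Q(L,b)=(L,2b)$.

By Remark \ref{re:classical}, $\Br(R)$ lies in the kernel. The first
superalgebra in \eqref{eq:small} has an odd, hence nontrivial,
discriminant. The second has trivial discriminant only if
$\disc(Q_2)=\disc(Q_1^{\op})$. By the formula just proved, this means
$Q_2\simeq Q_1^{\op}$, and then the class is $[A_0]$. Now apply
Theorem \ref{th:albert}.
\end{proof}

\begin{corollary}
Let $G$ be an affine supergroup scheme over a field $F$ of
characteristic not $2$, acting on a central simple superalgebra $A$.
Let $\chi:G\to\mu_2$ be the character by which $G$ acts on the line
$L$ of $\disc(A)$. The equivariant Brauer class of $A$ contains a
superalgebra with a $G$-equivariant superinvolution if and only if
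\begin{enumerate}
\item[(i)] it has order at most $2$,
\item[(ii)] the underlying class lies in $\Br(F)\subseteq\BW(F)$, and
\item[(iii)] $\chi=1$.
\end{enumerate}
Condition \textup{(iii)} is automatic if $G$ is connected.
\end{corollary}

\begin{proof}
The equivariant pair $(L,b)$ is trivial if and only if the underlying
pair and $\chi$ are trivial. Apply Theorems \ref{th:albert} and
\ref{th:super}.
\end{proof}

\subsection{An example: interpolation categories}

The failure of Albert's Theorem need not come from superalgebras.

\begin{example}\label{ex:deligne}
Let $K=\mathbb Q(t)$ with $t^2=\frac12$, and let $\cD$ be Deligne's
category $\mathrm{Rep}(GL_t)$ over $K$ \cite[\S10]{deligne}. It is
semisimple. It is also universal among idempotent complete $K$-linear
symmetric monoidal categories with a dualizable object $X$ of
dimension $t$.

Grade $\cD$ by $\deg X=1$. If the symmetry is multiplied by
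$(-1)^{ij}$ on objects of degrees $i$ and $j$, the dimension of $X$
becomes $-t$. The universal property therefore gives a monoidal
functor $T:\cD\to\cD$ with the following properties. It is semilinear
for $t\mapsto-t$. It fixes $X$, $X^*$, the evaluation and the
coevaluation. It multiplies the symmetry by these signs.

The functor $T^2$ is $K$-linear and symmetric, and it fixes $X$. So
there is a monoidal isomorphism $\mu:T^2\to\id$ with $\mu_X=\id$. We
have $T\mu=\mu T$, because both sides agree on $X$. On the subcategory
$\cD_{\mathrm{ev}}$ of objects of even degree the signs disappear, and
$\theta=(T,\mu)$ is an action. Put $\cC=(\cD_{\mathrm{ev}})^\theta$,
so that $R=\mathbb Q$.

The algebra $A=X\otimes X^*$ is fixed by $T$. So is the
$A\otimes A$-module $P=X\otimes X$, because the only symmetry used in
its action moves $A$, of degree $0$, past $X$. By Lemma
\ref{le:equiv}, $A$ is Azumaya in $\cC$ and $2[A]=0$. But
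$\dim A=\frac12$ is not a square in $\mathbb Q$. Hence no algebra
Morita equivalent to $A$ has an involution. Since $\dim A$ is not an
integer, $\cC$ has no symmetric tensor functor to super vector spaces
over any extension of $\mathbb Q$.
\end{example}

\section{Antiautomorphisms of order four}

\noindent In a general category there is no grading automorphism with
which to correct Albert's Theorem. A correction exists nevertheless:
it can be built from the discriminant itself.

\begin{theorem}\label{th:four}
Let $A$ be an Azumaya algebra in $\cC$. Then $2[A]=0$ if and only if
$[A]$ contains an algebra with an antiautomorphism $\sigma$ such that
$\sigma^4=\id$. So the least order of an antiautomorphism in such a
class divides $2$ if $\disc(A)=1$, and equals $4$ otherwise.
\end{theorem}

\begin{proof}
An antiautomorphism forces $[A]=[A^{\op}]$. Conversely, assume that
$2[A]=0$, and let $P$ be an invertible $A\otimes A$-module. Let
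$g:L\to A\otimes A$ be a Goldman map, $\disc(A)=(L,b)$ and
$\delta=\delta_L$.

By Proposition \ref{pr:hom}, $(L,b)^2$ is trivial. On the other hand,
\[
(L,b)^2=(L\otimes L,\ \delta\,b\otimes b)\simeq(\one,\delta).
\]
Hence $\delta=\lambda^2$ for some $\lambda\in R^\times$.

Put $W=\one\oplus L$. Let
\[
J:L\otimes W=L\oplus(L\otimes L)\longrightarrow W
\]
be the isomorphism given by the identity on $L$ and by $\lambda b$ on
$L\otimes L$. By \eqref{eq:assoc},
\begin{equation}\label{eq:J}
J\bigl(l\otimes J(l'\otimes w)\bigr)=\lambda\,b(l,l')\,w .
\end{equation}
The algebra $C=\underline{\End}(W)$ has the invertible module $W$.
Since $L$ is invertible, transport of structure along $J$ defines an
automorphism $\omega_C$ of $C$ with
\[
J(l\otimes xw)=\omega_C(x)\,J(l\otimes w).
\]
Equation \eqref{eq:J} shows that $\omega_C^2=\id$.

Now put $A'=A\otimes C$, $\omega=\id\otimes\omega_C$ and
$P'=P\otimes W\otimes W$. Then $[A']=[A]$, and $P'$ is an invertible
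$A'\otimes A'$-module. Write $l\otimes l'$, $m\otimes m'$ and
$n\otimes n'$ for copies of $b^{-1}:\one\to L\otimes L$. Define
\[
\tau(p\otimes w\otimes w')=g(l)p\otimes J(l'\otimes w')\otimes w .
\]
By \eqref{eq:goldman} and the definition of $\omega_C$, the map $\tau$
is semilinear with respect to $x\otimes y\mapsto\omega(y)\otimes x$.
Its square is
\[
\tau^2(p\otimes w\otimes w')
=b(m,l)\,p\otimes J(m'\otimes w)\otimes J(l'\otimes w').
\]
The morphism $b(m,l)\,m'\otimes l'$ from $\one$ to $L\otimes L$ is
obtained from $b^{-1}\otimes b^{-1}$ by one transposition followed by
$b\otimes\id\otimes\id$. So it equals $\delta\,b^{-1}$. Thus
$\tau^2=\delta\,(\id_P\otimes H)$, where
\[
H(w\otimes w')=J(n\otimes w)\otimes J(n'\otimes w').
\]
By \eqref{eq:J}, $H^2$ is the scalar $\lambda^2\,b(m,n)\,b(m',n')$.
The same transposition shows that this scalar is
$\lambda^2\delta=\delta^2=1$. Therefore $\tau^4=\id$.

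Lemma \ref{le:link} with $T=\id$ gives an antiautomorphism $\sigma$ of
$\Lambda(P')\in[A]$. Its square restricts to $\omega$, $\tau^2$ and
$\omega$ on the three blocks. Hence $\sigma^4=\id$ by (M4).

The last assertion follows from Theorem \ref{th:albert}, since an odd
power of an antiautomorphism is again an antiautomorphism.
\end{proof}

For superalgebras, $\sigma^2$ can be taken to be the grading
automorphism $\nu$. Over fields this is the graded Albert Theorem of
\cite{ev}.

\begin{theorem}\label{th:graded}
\textbf{\emph{(Graded Albert Theorem over rings)}}\quad
Let $R$ be a connected commutative ring containing $\frac12$. Every
class of order at most $2$ in $\BW(R)$ contains a superalgebra with a
superantiautomorphism $\sigma$ such that $\sigma^2=\nu$.
\end{theorem}

\begin{proof}
Take a representative $A$ as in \eqref{eq:small}, with
$k\in\{1,2\}$ quadratic factors. Let $s_\nu$ be the automorphism
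$x\otimes y\mapsto\nu(y)\otimes x$ of $A\otimes A$, and similarly for
each factor.

For a quadratic factor $Q_i$, use the notation of Theorem
\ref{th:super} and put $z_i=u_1u_2/a$. This element does not depend on
the local generator $u$, so it is defined globally. It anticommutes
with $u_1$ and $u_2$, and
\[
z_i^2=-1,\qquad (1-z_i)u_1=u_2(1-z_i),\qquad (1-z_i)u_2=-u_1(1-z_i).
\]
So the even unit $1-z_i$ implements $s_\nu$ on $Q_i\otimes Q_i$, and
its square is $-2z_i$.

Let $h\in A\otimes A$ be the product of these units with the Goldman
element of $A_0$, and put $z=z_1\cdots z_k$. Then $h$ implements
$s_\nu$, the element $z$ implements $\nu$, and
\[
h^2=(-2)^kz,\qquad z^2=(-1)^k .
\]

Let $P$ be an invertible $A\otimes A$-module, with grading operator
$\nu_P$. The map $z\nu_P$ is $A\otimes A$-linear. So $z$ acts as
$\lambda\nu_P$ for some $\lambda\in R$ with $\lambda^2=(-1)^k$.

If $k=1$, then $(1-\lambda)^2=-2\lambda$ is a unit, and we let $\tau$
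be the action of $h/(1-\lambda)$. If $k=2$, then $\lambda=\pm1$.
Changing the parity of $P$ if necessary, we may assume that
$\lambda=1$, and we let $\tau$ be the action of $h/2$. In both cases
$\tau$ is $s_\nu$-semilinear and $\tau^2=\nu_P$. Lemma \ref{le:link}
with $T=\id$ and $\omega=\nu$, together with (M4), gives
$\sigma^2=\nu$ on $\Lambda(P)$.
\end{proof}

\section{Involutions of the second kind}

\noindent Let $\theta=(T,\mu)$ be any action on $\cC$. For an object
$X$, let $N(X)$ be $X\otimes TX$ with the structure map
\[
T(X\otimes TX)=TX\otimes T^2X\longrightarrow X\otimes TX,\qquad
x\otimes y\mapsto\mu_X(y)\otimes x .
\]
Since $T\mu=\mu T$, this is an object of $\cC^\theta$. The functor
$N:\cC\to\cC^\theta$ is symmetric monoidal. By Lemma \ref{le:equiv} it
preserves invertible bimodules and Azumaya algebras. So it induces a
homomorphism, the \emph{corestriction}
\[
\cor_\theta:\Br(\cC)\longrightarrow\Br(\cC^\theta).
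\]

\begin{theorem}\label{th:riehm}
\textbf{\emph{(Albert--Riehm Theorem in $\cC$)}}\quad
A class $[A]\in\Br(\cC)$ contains an algebra with a
$\theta$-involution if and only if $\cor_\theta[A]=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:equiv}, an invertible $N(A)$-module in $\cC^\theta$
is the same as a pair $(P,\tau)$ as in Lemma \ref{le:link}, with
$\omega=\mu_A$ and $\tau\circ T\tau=\mu_P$.

Given such a pair, let $\sigma$ be the isomorphism provided by that
lemma. Then $\sigma\circ T\sigma$ and $\mu_{\Lambda(P)}$ agree on
three blocks, so they are equal by (M4). Thus $\sigma$ is a
$\theta$-involution on $\Lambda(P)$.

Conversely, let $B\in[A]$ have a $\theta$-involution $\sigma$. Take
$P=B$, with the action $(x\otimes y)p=xp\,\sigma(y)$, and
$\tau=\sigma$. This module is invertible. For $x,p\in TB$ and
$y\in T^2B$ we have
\[
\sigma\bigl(xp\,(T\sigma)(y)\bigr)=\mu_B(y)\,\sigma(p)\,\sigma(x),
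\]
which is the required semilinearity. So $\cor_\theta[B]=0$.
\end{proof}

\begin{corollary}
Let $R/R_0$ be a quadratic Galois extension of commutative rings. A
class in $\BW(R)$ contains a superalgebra with an
$R/R_0$-superinvolution if and only if its corestriction vanishes in
$\BW(R_0)$.
\end{corollary}

\begin{proof}
For the Galois action, descent identifies $\cC^\theta$ with the
category of $R_0$-supermodules.
\end{proof}

\begin{remark}
Replacing $\mu$ by $\mu\nu$ gives another action on supermodules. For
it, Theorem \ref{th:riehm} is a necessary and sufficient condition for
a class to admit a semilinear superantiautomorphism whose square is
$\nu$. The examples at the end of \cite{ev} show that a given
superalgebra can have a superinvolution of the second kind and no
such map. The theorem also applies to ramified involutions of the base
ring. For the trivial action, comparison with Theorem \ref{th:albert}
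shows that the corestriction vanishes exactly when $2[A]$ and
$\disc(A)$ both vanish. For $T=\id$, the failure of Albert's Theorem
therefore comes from forgetting the switch on $A\otimes A$.
\end{remark}

When the action is nontrivial on the scalars, no condition on signs
appears for a fixed algebra.

\begin{proposition}
Let $R=K$ be a separable quadratic extension of an infinite field $F$,
and let $T$ induce the nontrivial automorphism of $K/F$. Let $A$ be an
Azumaya algebra such that $\Gamma=\Hom(\one,A)$ is finite dimensional
over $K$. Then $A$ has a $\theta$-involution if and only if $N(A)$ has
an invertible module $(P,\tau)$ in $\cC^\theta$ with $P\simeq A$ as a
left $A$-module.
\end{proposition}

\begin{proof}
Necessity was shown in the proof of Theorem \ref{th:riehm}. For the
converse, note that $p\mapsto\tau\circ Tp$ is a semilinear map of
order two on $\Hom(\one,P)\simeq\Gamma$. Its fixed points are an
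$F$-form of $\Gamma$, so they are Zariski dense and include a unit
$p$. Define $\sigma:TA\to A$ by \eqref{eq:sigma}. As before, $\sigma$
is an antihomomorphism. Applying $T$ and then $\tau$ to
\eqref{eq:sigma} gives
\[
\bigl(1\otimes(T\sigma)(y)\bigr)p=(\mu_A(y)\otimes1)p
\qquad(y\in T^2A),
\]
that is, $\sigma\circ T\sigma=\mu_A$.
\end{proof}

\end{document}
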